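\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb E}\def\P{\mathbb P}\def\Q{\mathbb Q}
\def\R{\mathbb R}\def\C{\mathbb C}
\def\XX{\mathcal X}\def\EE{\mathcal E}\def\FF{\mathcal F}\def\DD{\mathcal D}
\def\1{\mathbf 1}\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}

\title[Complex BBM in the glassy phase]{Sharp limit theorems for complex branching Brownian motion in the glassy phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the necessary and sufficient condition on the offspring number $L$ for the partition function of the complex branching Brownian motion energy model to have a non-trivial limit law at a point $\sigma+i\tau$ of the glassy phase. It is $\E[L^{\sqrt2/\sigma}\log L]<\infty$ for $\sigma<\sqrt2$ and $\E[L\log^2L]<\infty$ for $\sigma\ge\sqrt2$. For real energies at complex temperature, the partition function converges as a random holomorphic function, and its zeros converge too. We also prove the $L^1$ convergence of the free energy conjectured by Hartung and Klimovsky, and show that their phase diagram is valid exactly when $L$ has all moments of order less than two.
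\end{abstract}
\maketitle

\section{Introduction}

In the Lee--Yang picture, a phase transition occurs where complex zeros of the partition function approach the real axis. For the Random Energy Model (REM), the complex temperature plane was described by Derrida \cite{D}, and the fluctuations and zeros were found by Kabluchko and Klimovsky \cite{KK}. There are three phases. In the \emph{glassy} one, the partition function is driven by the largest energies.

Logarithmically correlated energies lead to the same diagram. For polymers on trees, see Derrida, Evans and Speer \cite{DES} and Medina-Espinosa and Moreno Flores \cite{MM}. For branching Brownian motion (BBM), Madaule, Rhodes and Vargas \cite{MRV} treated the glassy phase with independent real and imaginary parts. Hartung and Klimovsky \cite{HK15} considered arbitrary correlations, at one fixed temperature and with finite offspring variance. They asked which assumption on the offspring is needed, and conjectured a formula for the free energy, with convergence in probability and in $L^1$. In \cite{HK18} they obtained convergence in probability for binary branching and restated the $L^1$ conjecture.

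In this article we determine the exact offspring condition for the glassy limit theorem. We upgrade that theorem to a functional one, which gives access to the zeros, and we prove the conjecture.

\subsection{Branching Brownian motion}
Particles move as Brownian motions, starting from a single particle at the origin. At rate one, each is replaced by an independent number of children distributed as $L$. Our only standing assumptions are
\[
L\ge1,\qquad \E L=2 .
\]
Let $x_1(t)\ge\dots\ge x_{n(t)}(t)$ be the positions at time $t$. Put $c_*=3/(2\sqrt2)$ and
\[
m(t)=\sqrt2t-c_*\log t,\qquad V_k(t)=\sqrt2t-x_k(t),\qquad Z_t=\sum_kV_k(t)e^{-\sqrt2V_k(t)} .
\]
If $\E[L\log^2L]<\infty$, then $Z_t\to Z\in(0,\infty)$ a.s.\ \cite{YR}, and
\begin{equation}\label{ext}
\EE_t:=\sum_k\delta_{x_k(t)-m(t)}\ \Longrightarrow\ \EE=\sum_{k,l}\delta_{\eta_k+\Delta^{(k)}_l}
\end{equation}
in the vague topology. Here $(\eta_k)$ is a Cox process with intensity $CZe^{-\sqrt2y}dy$, and the $\Delta^{(k)}$ are i.i.d.\ point processes with largest atom $0$. Under stronger assumptions, \eqref{ext} is due to \cite{ABBS,ABK}. In the stated form it follows from Madaule \cite{Mad}; see Remark~\ref{madaule}.

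\subsection{The energy model with arbitrary correlations}
Give the particles a second, independent Brownian coordinate $z_k(t)$, and let $(\FF_t)$ be the natural filtration. For $\rho\in[-1,1]$ set $y_k=\rho x_k+\sqrt{1-\rho^2}z_k$. The partition function at $\beta=\sigma+i\tau$ is
\[
\XX(t)=\XX_{\beta,\rho}(t)=\sum_ke^{\sigma x_k(t)+i\tau y_k(t)}=\sum_ke^{\lambda x_k(t)+i\kappa z_k(t)},
\]
where $\lambda=\sigma+i\rho\tau$ and $\kappa=\sqrt{1-\rho^2}\,\tau$. We have
\[
\E\XX(t)=e^{\psi t},\qquad \psi=1+\tfrac12(\lambda^2-\kappa^2),\qquad \Re\psi=1+\tfrac12(\sigma^2-\tau^2).
\]
Replacing $\beta$ by $-\beta$ preserves the law, so we may assume $\sigma\ge0$. We write
\[
Y(t)=e^{-\lambda m(t)}\XX(t),\qquad p_t(\beta)=t^{-1}\log|\XX(t)| .
\]

\subsection{Main results}
The phases of the REM are
\[
B_2=\{2\sigma^2>1,\ |\sigma|+|\tau|>\sqrt2\},\quad B_3=\{2\sigma^2<1,\ |\beta|>1\},\quad B_1=\C\setminus\overline{B_2\cup B_3},
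\]
and $B_2$ is the glassy one. For $\sigma>1/\sqrt2$ consider the condition
\[
(H_\sigma)\qquad\quad
\E[L^{\sqrt2/\sigma}\log L]<\infty\ \text{ if }\sigma<\sqrt2,\qquad
\E[L\log^2L]<\infty\ \text{ if }\sigma\ge\sqrt2 .
\]

\begin{theorem}[Partition function fluctuations]\label{T1}
Let $\beta\in B_2$, $\sigma>0$ and $\rho\in[-1,1]$. As $t\to\infty$, $Y(t)$ converges in law to a limit that is not a.s.\ zero if and only if $(H_\sigma)$ holds. More precisely:
\begin{enumerate}
\item[(i)] Under $(H_\sigma)$, the limit $Y$ satisfies $\P(Y=0)=0$. If $\kappa\ne0$, the convergence holds jointly with $Z$, and for some $c>0$
\[
\E\big[e^{i\Re(\bar wY)}\mid Z\big]=\exp\big(-cZ|w|^{\sqrt2/\sigma}\big),\qquad w\in\C .
\]
\item[(ii)] If $\E[L\log^2L]<\infty$ but $(H_\sigma)$ fails, then $|Y(t)|\to\infty$ in probability.
\item[(iii)] If $\E[L\log^2L]=\infty$, then along a deterministic sequence of times $|Y(t)|$ tends in probability to $\infty$ if $\sigma<\sqrt2$, and to $0$ if $\sigma\ge\sqrt2$.
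\end{enumerate}
\end{theorem}

The remaining results involve the index
\[
a=\sup\{q\in[1,2]:\E L^q<\infty\}.
\]
Let $\DD=\{\beta\in B_2:\sigma>\sqrt2/a\}$. If $L$ has finite variance, $\DD$ is the whole right component of $B_2$. Let $\mathcal H(\DD)$ be the space of holomorphic functions on $\DD$, with locally uniform convergence.

\begin{theorem}[Functional limit and zeros for $\rho=1$]\label{T2}
Let $\rho=1$ and $\E[L\log^2L]<\infty$. Almost surely, the function $\zeta(\beta)=\int e^{\beta x}\EE(dx)$, $\sigma>\sqrt2$, extends holomorphically to $\DD$, and
\begin{equation}\label{gauss}
\zeta(\beta)=\lim_{\varepsilon\downarrow0}\int e^{\beta x-\varepsilon x^2/2}\,\EE(dx)\qquad\text{for all }\beta\in\DD .
\end{equation}
The functions $\beta\mapsto e^{-\beta m(t)}\XX_{\beta,1}(t)$ converge in law to $\zeta$ in $\mathcal H(\DD)$. The point process of their zeros in $\DD$ converges in law to that of $\zeta$.
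\end{theorem}

\begin{remark}
A summation method in \eqref{gauss} is necessary. Let $\sigma<\sqrt2$ and $\delta=1/(1+|\tau|)$. The terms $e^{\beta x}$ with $x\in[-A-\delta,-A]$ have arguments within one radian of each other, and this window contains of order $e^{\sqrt2A}$ of the points $\eta_k$. Its contribution therefore tends to infinity with $A$. So for $\rho=1$ and $\sigma<\sqrt2$, the series in \cite[Theorem~1.1]{HK15}, ordered by height, diverges, and the sharp cut-off in \cite[Proposition~2.1]{HK15} cannot hold. Theorem~\ref{T2} supplies the limit in this range. We use neither of those statements. The function $\zeta$ is the BBM counterpart of the Poisson zeta function of \cite{KK}.
\end{remark}

Put $G(q)=1/q+q\sigma^2/2$ and
\[
G_a=\min_{0<q\le a}G(q)=\begin{cases}\sqrt2|\sigma|,&|\sigma|\ge\sqrt2/a,\\ 1/a+a\sigma^2/2,&|\sigma|<\sqrt2/a,\end{cases}
\qquad
f_a(\beta)=\begin{cases}G_a,&|\sigma|\ge\sqrt2,\\ G_a\vee\Re\psi,&|\sigma|<\sqrt2.\end{cases}
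\]
Then $f_2$ is the REM free energy: it equals $1+\frac12(\sigma^2-\tau^2)$, $\sqrt2|\sigma|$ and $\frac12+\sigma^2$ on $B_1$, $B_2$ and $B_3$ respectively. Call $L$ \emph{regular} if $a=2$, or if $\log\P(L>u)/\log u\to-a$ as $u\to\infty$.

\begin{theorem}[Phase diagram]\label{T3}
Let $\beta\in\C$ and $\rho\in[-1,1]$.
\begin{enumerate}
\item[(i)] If $L$ is regular, then for every $\delta>0$ there are $C,c>0$ with
\[
\P\big(|p_t(\beta)-f_a(\beta)|>\delta\big)\le Ce^{-ct},\qquad t\ge1 .
\]
Moreover, $p_t(\beta)\to f_a(\beta)$ in $L^q$ for every $q<\infty$, and a.s.\ along the integers.
\item[(ii)] For arbitrary $L$, $p_t(\beta)\to f_a(\beta)$ in probability along a deterministic sequence of times.
\end{enumerate}
\end{theorem}

Since $f_a(2i)=1/a$, the conjectured convergence $p_t\to f_2$ holds on all of $\C$ if and only if $a=2$. This includes every offspring law allowed in \cite{HK15}.

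\begin{corollary}[Global distribution of zeros]\label{C}
Let $L$ be regular, and let $\nu_t$ count the zeros of $\beta\mapsto\XX_{\beta,1}(t)$ with multiplicity. Then $\nu_t/t\to(2\pi)^{-1}\nabla^2f_a$ vaguely, in probability and a.s.\ along the integers. For $a=2$, the limit has area density $1/\pi$ on $B_3$, length density $1/(2\pi)$ on $\partial B_1\cap\partial B_3$, length density $|\tau|/(\sqrt2\pi)$ on $\partial B_1\cap\partial B_2$, and no other mass.
\end{corollary}

\begin{remark}
Instead of truncating the energies, we subtract from $\XX(t)$ its conditional mean given $\FF_{t-r}$. This mean is negligible, and what remains is a sum of centred variables attached to the extremal particles at time $t-r$. Estimating complex martingales through their increments goes back to Biggins \cite{B92}. Sums of centred marks over the extremal process appear in Iksanov, Kolesko and Meiners \cite{IKM}, who study fluctuations around the martingale limit in $B_1$.
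\end{remark}

\noindent\textbf{Organization of the rest of the paper.}
Section~\ref{S2} deduces Theorems~\ref{T1}(i) and~\ref{T2} from two propositions, which are proved in Section~\ref{S3}. Section~\ref{S4} proves necessity, and Section~\ref{S5} treats the phase diagram. Four auxiliary lemmas are collected in the appendix.

Constants $c,C$ do not depend on time. We write $B$ for a standard Brownian motion, $\langle\mu,h\rangle=\int h\,d\mu$, and
\[
\phi(u)=u\wedge u^2,\qquad h_\sigma(x)=\E\phi(e^{\sigma x}L),\qquad I(h)=\int_0^\infty(1+v)e^{\sqrt2v}h(1-v)\,dv .
\]
Splitting the integral at $v=\sigma^{-1}\log U$ shows that, as $U\to\infty$,
\begin{equation}\label{moment}
\int_0^\infty(1+v)e^{\sqrt2v}\phi(e^{-\sigma v}U)\,dv\asymp
\begin{cases}U^{\sqrt2/\sigma}\log U,&1/\sqrt2<\sigma<\sqrt2,\\ U\log^2U,&\sigma=\sqrt2,\\ U,&\sigma>\sqrt2.\end{cases}
\end{equation}
Thus $(H_\sigma)$ implies $I(h_\sigma)<\infty$. Writing $V_k(s)$, $s\le t$, for ancestral paths, the many-to-one formula reads
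\begin{equation}\label{mto}
\E\sum_{k\le n(t)}F(V_k(s),s\le t)=\E\big[e^{\sqrt2B_t}F(B_s,s\le t)\big].
\end{equation}
In particular, $\min_kV_k(t)\to\infty$ in probability.

\section{Convergence of the partition function}\label{S2}

For an integer $r\ge1$ let $\xi^{(r)}=\XX(r)-e^{\psi r}$, and let $\xi^{(0)}=1$. Denote by $\xi_k^{(r)}$ the copy of $\xi^{(r)}$ generated by the descendants of the $k$-th particle alive at time $t-r$. Put
\[
Y_{r,N}(t)=\sum_{k\le N\wedge n(t-r)}e^{\lambda(x_k(t-r)-m(t))+i\kappa z_k(t-r)}\xi_k^{(r)} .
\]

\begin{proposition}\label{P1}
(i) In the setting of Theorem~\ref{T1}(i), for every $\varepsilon>0$ there is an $r$, equal to $0$ if $\sigma>\sqrt2$, such that for all large $N$
\[
\limsup_{t\to\infty}\P\big(|Y(t)-Y_{r,N}(t)|>\varepsilon\big)<\varepsilon .
\]
(ii) In the setting of Theorem~\ref{T2}, the functions $\beta\mapsto Y(t)$, $t\ge1$, are tight in $\mathcal H(\DD)$.
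\end{proposition}

\begin{proposition}\label{P2}
If $\E[L\log^2L]<\infty$, then $\big(x_k(t)-m(t),e^{i\kappa z_k(t)}\big)_{k\le N}$ converges in law for every $N$. If $\kappa\ne0$, the limit is invariant under a common rotation of the second coordinates.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T1}(i)]
The $\xi^{(r)}_k$ are i.i.d.\ and independent of $\FF_{t-r}$, and $m(t)-m(t-r)\to\sqrt2r$. So $Y_{r,N}(t)$ converges in law by Proposition~\ref{P2}. By Proposition~\ref{P1}, the laws of $Y(t)$ are Cauchy in the Prokhorov metric. Hence they converge, and the limit $Y$ is isotropic if $\kappa\ne0$.

Lemma~\ref{anti} and $m(t+1)-m(t)\le\sqrt2$ give
\[
\P(|Y(t+1)|\le\delta)\le C\,\E\Big[1\wedge\EE_t\big((\sigma^{-1}\log\delta+\sqrt2,\infty)\big)^{-1/2}\Big].
\]
Since $\EE$ has infinitely many atoms, $\P(Y=0)=0$.

Now let $\kappa\neq0$. The function $g(u)=\E\exp(ie^{\sigma u}\Re Y)$ is real and continuous, with $g(-\infty)=1$. By the branching property at time $s$ and isotropy, for $|w|=e^{\sigma u}$,
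\begin{equation}\label{prod}
\lim_{t\to\infty}\E\big[e^{i\Re(\bar wY(t))}\mid\FF_s\big]=\prod_{k\le n(s)}g(u-V_k(s)).
\end{equation}
Thus $g(u)=\E\prod_kg(u-V_k(s))$ for every $s$. All factors are positive with probability tending to one as $s\to\infty$, so $g\ge0$. By McKean's representation, $g$ is a stationary solution of the F-KPP equation in the moving frame:
\[
\tfrac12g''-\sqrt2g'+\E g^L-g=0 .
\]
As $\E g^L\le g$, the function $e^{-2\sqrt2u}g'(u)$ is non-decreasing. Boundedness of $g$ then forces $g'\le0$. Since $g\not\equiv1$, it is a monotone travelling wave from $1$ to $0$. Such a wave is unique up to translation, because $(g,g')=(0,0)$ is a saddle point; see also \cite{Kyp,YR}.

We have $Z=\sum_ke^{-\sqrt2V_k(s)}Z^{(k)}$ with i.i.d.\ copies $Z^{(k)}$ independent of $\FF_s$. So $u\mapsto\E\exp(-Ze^{\sqrt2u})$ is such a wave, and $g(u)=\E\exp(-cZe^{\sqrt2u})$ for some $c>0$. The right side of \eqref{prod} is therefore $\E[\exp(-cZ|w|^{\sqrt2/\sigma})\mid\FF_s]$. Since $s$ is arbitrary and bounded functions of $Z$ can be approximated in $L^1$ by $\FF_s$-measurable variables, the joint convergence follows.
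\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Proposition~\ref{P1}(ii), the pairs $(\EE_t,Y(t))$ are tight. Let $(\EE,F)$ be a subsequential limit. Proposition~\ref{P1}(i) with $r=0$ shows that a.s.\ $F(\beta)=\int e^{\beta x}\EE(dx)$ for all rational $\beta$ with $\sigma>\sqrt2$. Since $\DD$ is connected, $F$ is the holomorphic extension of this integral, and so its law is unique. It is positive on $(\sqrt2,\infty)$, so Hurwitz's theorem gives the convergence of the zeros.

For $\sigma>\sqrt2$, \eqref{gauss} is dominated convergence. Let $\beta\in\DD$ with $\sigma\le\sqrt2$. The function $\zeta$ is bounded on the line $\Re w=2$, and Fubini's theorem gives
\[
\int e^{\beta x-\varepsilon x^2/2}\EE(dx)=\frac1{i\sqrt{2\pi\varepsilon}}\int_{\Re w=2}\zeta(w)e^{(w-\beta)^2/(2\varepsilon)}dw .
\]
Choose $\vartheta\in(0,1)$ with $\sigma+\vartheta|\tau|>\sqrt2$. The cone $\{\Re w-\sigma\ge\vartheta|\Im w-\tau|\}$ lies in $\DD$, since on it $\Re w+|\Im w|\ge\sigma+\vartheta|\tau|$. Replace the part of the line inside this cone by the two boundary segments meeting at $\beta$. On the new contour, $\zeta$ is bounded and $\Re\,(w-\beta)^2\le-c|w-\beta|^2$. Hence the kernel has integral one and bounded total variation, and it concentrates at $\beta$ as $\varepsilon\downarrow0$. This proves \eqref{gauss}.
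\end{proof}

\section{Proof of Propositions~\ref{P1} and~\ref{P2}}\label{S3}

\begin{proof}[Proof of Proposition~\ref{P1}]
Let $K$ be a single parameter $\beta$ in part (i), and a small closed disc in $\DD$ in part (ii). Let $\|\cdot\|$ be the modulus or the $L^2(K)$ norm, respectively. Let $\sigma_-\le\sigma_+$ be the extreme real parts on $K$, and put $w(x)=e^{\sigma_-x}\vee e^{\sigma_+x}$. Then $(H_{\sigma_-})$ holds, and $e^{-\sigma_+y}w(x)\le w(x-y)$ for $y\ge0$.

By Montel's theorem, (ii) follows once $\|Y(t)\|$ is tight for all such discs. It suffices to consider two cases:
\[
\textbf{(a)}\quad K\subset\{\sigma>\sqrt2\};\qquad\qquad \textbf{(b)}\quad K\subset\{\sigma>1/\sqrt2,\ |\tau|>|\sigma-\sqrt2|\}.
\]

\noindent\textbf{Case (a).} Here $\|Y(t)\|\le C\langle\EE_t,w\rangle$ and $I(w)<\infty$. By Lemma~\ref{upper}, $\|Y(t)\|$ is tight, and the particles below $m(t)-A$ contribute uniformly little when $A$ is large. The number of the other particles is tight, which gives (i).

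\smallskip
\noindent\textbf{Case (b).} For $s\ge1$ put
\[
W_r(s)=e^{-\lambda m(s)}\big(\XX(s+r)-e^{\psi r}\XX(s)\big)=\sum_ke^{\lambda(x_k(s)-m(s))+i\kappa z_k(s)}\xi^{(r)}_k .
\]
Given $\FF_s$, the summands are independent and centred. Let $b_n(t)=e^{\psi n-\lambda(m(t)-m(t-n))}$. For integers $1\le r\le t-1$,
\begin{equation}\label{tele}
Y(t)-b_r(t)Y(t-r)=e^{-\psi r}b_r(t)W_r(t-r)=e^{-\psi}\sum_{n=1}^rb_n(t)W_1(t-n).
\end{equation}
We have $\Re\psi-\sqrt2\sigma=\frac12((\sigma-\sqrt2)^2-\tau^2)<0$ on $K$, and $t/(t-n)\le1+n$. So there is $\gamma>0$ with
\begin{equation}\label{bn}
\sup_K|b_n(t)|\le Ce^{-2\gamma n},\qquad n\le t-1 .
\end{equation}

Let $h(x)=\E\phi(w(x)L)$, so that $I(h)<\infty$ by \eqref{moment}. Since $\|\xi^{(r)}\|\le C_r\sum_k(1+w(x_k(r)))$, Lemma~\ref{compare} gives $\E\phi(u\|\xi^{(r)}\|)\le C_r\E\phi(uL)$. By Lemma~\ref{sums}(i), for $y\ge0$,
\begin{equation}\label{cond}
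\P\big(\|W_r(s)\|>\delta e^{\sigma_+y}\mid\FF_s\big)\le C_{r,\delta}\big(1\wedge\langle\EE_s,h(\cdot-y)\rangle\big).
\end{equation}
The same holds for any $\FF_s$-measurable subfamily of the summands, with $\EE_s$ restricted accordingly. By Lemma~\ref{upper},
\[
\sup_{s\ge1}\P(\|W_1(s)\|>u)\le Cu^{-1/\sigma_+},\qquad u\ge1 .
\]
Thus, outside an event of probability $CM^{-1/\sigma_+}$, we have $\|W_1(t-n)\|\le Me^{\gamma n}$ for all $n\le t-1$. Use \eqref{tele} and \eqref{bn} with $t-r\in[1,2)$. As $\sup_{1\le s\le2}\E\|Y(s)\|<\infty$, we find that $\|Y(t)\|$ is tight. This proves (ii).

Tightness and \eqref{bn} show that $b_r(t)Y(t-r)\to0$ in probability as $r\to\infty$, uniformly in $t\ge r+1$. Now fix $r$. By \eqref{cond} and the second part of Lemma~\ref{upper}, the terms of $W_r(t-r)$ with index $k>N$ contribute uniformly little for large $N$. The first $N$ terms in the middle expression of \eqref{tele} form $Y_{r,N}(t)$, which proves (i).
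\end{proof}

\begin{proof}[Proof of Proposition~\ref{P2}]
The positions converge by \eqref{ext}, since the maximum is tight by Lemma~\ref{upper}. This settles the case $\kappa=0$. For $\kappa\ne0$ we recover the genealogy from the branching property, in the spirit of Mallein \cite{Mal}.

Let $T_{kl}$ be the time elapsed, at time $t$, since the lines of particles $k$ and $l$ separated. We claim that the top $N$ positions and $T=(T_{kl})_{k,l\le N}$ converge jointly in law, with $T_{kl}$ taking values in the compact space $[0,\infty]$. It suffices to prove this with $T_{kl}\wedge r$ in place of $T_{kl}$, for each fixed $r>0$.

The function $h(x)=\P(\max_kx_k(r)\ge-x)\le e^r\P(B_r\ge-x)$ and all its translates have finite $I$. By Lemma~\ref{upper}, the top $N$ particles at time $t$ therefore descend from the top $N'$ particles at time $t-r$, with probability close to one when $N'$ is large. Consider the $N$ highest descendants of these $N'$ particles. Their positions and truncated distances are a function of the $N'$ positions and of $N'$ independent BBMs of duration $r$. This function is a.s.\ continuous in the positions, because ties have probability zero. The claim follows.

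For $j\in\mathbb Z^N$, conditionally on the tree and on all $x$-coordinates,
\[
\E\Big[e^{i\kappa\sum_kj_kz_k(t)}\Bigm|\text{tree},x\Big]=\exp\Big(-\frac{\kappa^2}2\int_0^tQ_T(u)\,du\Big),\qquad Q_T(u)=\sum_{\mathcal C}\Big(\sum_{k\in\mathcal C}j_k\Big)^2,
\]
where $\mathcal C$ runs over the classes of the relation $T_{kl}<u$. Suppose that $t\to\infty$ and $T\to T^\infty$. Then $Q_T(u)\to Q_{T^\infty}(u)$ for all but finitely many $u$.

If $Q_{T^\infty}$ is positive for large $u$, the integral tends to infinity by Fatou's lemma. Otherwise, $j$ sums to zero on each class of the relation $T^\infty_{kl}<\infty$. For $u$ beyond a fixed $u_0$ and $T$ close to $T^\infty$, the classes defining $Q_T(u)$ are unions of these, so $Q_T(u)=0$. The integral then converges by bounded convergence.

The continuous mapping theorem now gives the convergence of all Fourier coefficients, jointly with the positions. If $\sum_kj_k\ne0$, then $Q_T\ge1$ and the coefficient tends to zero. This is the rotation invariance.
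\end{proof}

\section{Necessity of the moment condition}\label{S4}

\subsection{The case $\E[L\log^2L]<\infty$}

\begin{lemma}\label{lower}
Let $\E[L\log^2L]<\infty$, and let $h:\R\to[0,1]$ be non-decreasing with $I(h)=\infty$. Then $\langle\EE_t,h\rangle\to\infty$ in probability.
\end{lemma}

\begin{proof}
Take $A$ so large that $J:=\int_0^Ave^{\sqrt2v}h(1-v)\,dv\ge1$. Below, $t\ge t_0(A)$, and the constants do not depend on $A$ or $h$. Put $c_t=m(t)/t\in[1,\sqrt2]$, define the height $R_k(s)=1+c_ts-x_k(s)$, and let
\[
S=\sum_kh(1-R_k(t))\1\{R_k(t)\le A,\ R_k>0\text{ on }[0,t]\}\ \le\ \langle\EE_t,h\rangle .
\]
Let $q_s(u,v)$ be the transition density of Brownian motion killed at $0$. Then
\[
q_s(u,v)\le Cuvs^{-3/2},\qquad \int_0^\infty q_s(u,v)\,ds=2(u\wedge v),\qquad q_t(1,v)\asymp vt^{-3/2}\ \text{ for }v\le A .
\]
A particle at height $u$ at time $t-s$ contributes to $S$ at most, on average,
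\[
\mu_s(u)=e^{(1-c_t^2/2)s}\int_0^Ah(1-v)e^{c_t(v-u)}q_s(u,v)\,dv ,
\]
and $\E S=\mu_t(1)$. Here $e^{(1-c_t^2/2)s}\le t^{3s/(2t)}\le(1+s)^{3/2}$, and $e^{(1-c_t^2/2)t}\sim t^{3/2}$. Therefore
\[
\E S\ge c_1J,\qquad \mu_s(u)\le CJe^{-u/2}\ \text{ for }1\le s\le t,\qquad \mu_s(u)\le e\ \text{ for }s\le1 .
\]

Let $d\Q=S\,d\P/\E S$, and mark a particle with probability proportional to its term in $S$. We use the standard spine decomposition; see e.g.\ \cite{Kyp}. Given its endpoint $v\le A$, the height $R$ of the spine is a bridge with marginal densities $q_s(1,u)q_{t-s}(u,v)/q_t(1,v)$. Independently of its path, the spine branches at the times $s_i$ of a Poisson process of rate $2$, with size-biased family sizes $\hat L_i$. Its siblings start ordinary BBMs. Hence
\[
\E_\Q[S\mid\text{spine}]\le1+e\sum_{s_i>t-1}\hat L_i+CJ\sum_i\hat L_ie^{-R(s_i)/2}.
\]
Integrating the marginal density separately over $s\le t/2$ and $s>t/2$ shows that the mean occupation density of $R$ at $u$ is at most $Cu$. Since $\E\log^2\hat L<\infty$,
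\[
\E_\Q\sum_i1\wedge\big(\varepsilon\hat L_ie^{-R(s_i)/2}\big)\le C\,\E\int_0^\infty u\big(1\wedge\varepsilon\hat Le^{-u/2}\big)du\longrightarrow0\qquad(\varepsilon\downarrow0).
\]
So there is a constant $M$ with $\Q(S\le MJ)\ge1/2$. Also $\Q(S<c_1J/4)\le1/4$. It follows that
\[
\P(S\ge c_1J/4)\ge\frac{\E S}{MJ}\,\Q(c_1J/4\le S\le MJ)\ge\frac{c_1}{4M}=:c_2 .
\]
Letting $A\to\infty$, we get $\liminf_t\P(\langle\EE_t,h\rangle>M')\ge c_2$ for every $M'$. The same holds for every translate of $h$. Applying this to the independent subtrees at time $s$ improves the bound to $1-\E(1-c_2)^{n(s)}$, which tends to one as $s\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(ii)]
Necessarily $\sigma<\sqrt2$. Fix $M>0$ and let $h(x)=\P(Le^{\sigma x}\ge Me^{\sqrt2\sigma})$. Then $I(h)=\infty$, because $\E[L^{\sqrt2/\sigma}\log L]=\infty$. By Lemmas~\ref{anti} and~\ref{lower},
\[
\P(|Y(t+1)|\le M)\le C\,\E\big[1\wedge\langle\EE_t,h\rangle^{-1/2}\big]\longrightarrow0 .\qedhere
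\]
\end{proof}

\subsection{The case $\E[L\log^2L]=\infty$}
Put $\theta(v)=\E[L;L>e^{\sqrt2v}]$ and $\Lambda(r)=1+\int_0^rv\theta(v)\,dv$. Then $\Lambda(r)\le1+r^2$ and $\Lambda(r)\uparrow\infty$. Hence there is a sequence $r\to\infty$ along which $\Lambda(r^4)\le\Lambda(r)^5$; otherwise $\log\Lambda(r^{4^n})$ would grow at least like $5^n$. We work along this sequence, with $s=r^3$ and $t=r^4$.

It is known that $Z=0$ in the present case \cite{YR}. We need a rate, which we obtain by the familiar device of removing large families (cf.\ \cite{A,YR}).

\begin{lemma}\label{rate}
$\Lambda(t)Z_s\to0$ in probability.
\end{lemma}

\begin{proof}
For $y\ge1$, let $\Omega_y$ be the event that no particle ever reaches $V=-y$, and that no particle at position $V$ ever has more than $e^{\sqrt2(V+y)}$ children. By \eqref{mto} and the Green function of killed Brownian motion,
\[
\P(\Omega_y^c)\le e^{-\sqrt2y}+\int_0^\infty2(y\wedge v)e^{\sqrt2(v-y)}\P(L>e^{\sqrt2v})\,dv\le Cye^{-\sqrt2y}.
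\]
In the many-to-one formula, forbidding these families kills the path at rate $\theta(V+y)$. So, with $R$ a three-dimensional Bessel process started at $y$,
\[
\E\Big[\sum_k(V_k(s)+y)e^{-\sqrt2V_k(s)};\Omega_y\Big]\le y\,\E\exp\Big(-\int_0^s\theta(R_u)\,du\Big).
\]
The passage times of $R$ from $2^j$ to $2^{j+1}$, for $y\le2^j\le r/2$, are independent, with Laplace transforms $\mu\mapsto1/\cosh(2^j\sqrt{2\mu})$. During the $j$-th passage, $\theta(R)\ge\theta(2^{j+1})$. The numbers $e_j=4^j\theta(2^{j+1})$ satisfy $\sum_je_j\ge(\Lambda(r)-C_y)/6$, because $\theta$ is non-increasing. The process $R$ fails to reach $r$ by time $r^3$ with probability at most $Ce^{-cr}$. Since $x\mapsto\log\cosh\sqrt x$ is subadditive, the last expectation is at most
\[
\frac1{\cosh\sqrt{2\sum_je_j}}+Ce^{-cr}\le C_ye^{-c\sqrt{\Lambda(r)}} .
\]
Thus $\E[\Lambda(t)Z_s^+;\Omega_y]\to0$ for every $y$. Finally, $Z_s\ge0$ with probability tending to one.
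\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}(iii)]
Here $a=1$. If $\sigma<\sqrt2$, then $f_1(\beta)=1+\sigma^2/2>\sqrt2\sigma$, and the claim follows from Theorem~\ref{T3}(ii), whose proof does not use this section.

Let $\sigma\ge\sqrt2$. We work on the event $\{\min_kV_k(s)\ge1\}$, whose probability tends to one. For $t'\in[t/2,t]$ and $r$ large, $0\le\sqrt2s+m(t'-s)-m(t')\le1$. Apply Lemma~\ref{upper} to the $k$-th subtree at time $s$, with $V_k(s)+y-1$ in place of $y$, and sum over $k$. For non-decreasing $h\ge0$ and $y\ge1$, this gives
\begin{equation}\label{condZ}
\E\big[1\wedge\langle\EE_{t'},h(\cdot-y)\rangle\mid\FF_s\big]\le Cye^{-\sqrt2y}(1+I(h))Z_s .
\end{equation}
If $\sigma>\sqrt2$, take $h(x)=e^{\sigma x}$ and $y=1$. Lemma~\ref{rate} then yields $Y(t)\to0$.

Let $\sigma=\sqrt2$, so that $\tau\ne0$. Use \eqref{tele} and \eqref{bn} with $N=\lfloor\log^2t\rfloor$ steps. Since $\E|Y(t')|\le t^{3/2}$, the term $b_N(t)Y(t-N)$ tends to zero in $L^1$. By \eqref{mto}, the particles below $m(t')-t/2$ contribute at most $Ct^{3/2}e^{-t/8}$ to $W_1(t')$ in $L^1$. Let $W'(t')$ be the sum over the other particles.

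Put $h=h_{\sqrt2}\1_{(-t,\infty)}$. The identity
\[
e^{\sqrt2v}h_{\sqrt2}(-v)=\E\big[L(1\wedge Le^{-\sqrt2v})\big]=\sqrt2\int_0^\infty\theta(v-u)e^{-\sqrt2u}du
\]
shows that $I(h)\le C\Lambda(t)$. For $n\le N$ let $y_n=1+\gamma n/\sqrt2$, which is at most $t/2$ for large $t$. The bound \eqref{cond} requires no moment assumption. Together with \eqref{condZ}, it gives
\[
\P\big(\exists n\le N:|W'(t-n)|>\delta e^{\sqrt2y_n}\mid\FF_s\big)\le C_\delta\Lambda(t)Z_s\longrightarrow0 .
\]
Off this event, $\sum_{n\le N}|b_n(t)W'(t-n)|\le C\delta$. Hence $Y(t)\to0$ in probability.
\end{proof}

\section{The phase diagram}\label{S5}

\begin{proof}[Proof of Theorem~\ref{T3}]
Let $\sigma\ge0$ and let $M(t)=e^{-\psi t}\XX(t)$, which is a martingale.

\smallskip
\noindent\textbf{Upper bound.} For $q\le1$, subadditivity gives $\E|\XX(t)|^q\le e^{qG(q)t}$. Let $1<q<a$. By Lemma~\ref{compare}, $\E n(1)^q<\infty$, and so $\sup_{u\le1}\E|\XX(u)|^q<\infty$ by Jensen's inequality. The inequality of von Bahr and Esseen \cite{vBE} states that $\E|\sum d_i|^q\le C\sum\E|d_i|^q$ for martingale differences and $q\in[1,2]$. Apply it first to the subtrees and then to unit time steps:
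\begin{equation}\label{Lq}
\E|M(t)|^q\le C\sum_{0\le n\le t}e^{qn(G(q)-\Re\psi)} .
\end{equation}
The minimum of $G$ on $(0,a]$ is attained at $q_*=a\wedge(\sqrt2/\sigma)$. Take $q=q_*$ if $q_*\le1$, and $q$ slightly below $q_*$ otherwise. Markov's inequality gives $\P(p_t>f_a+\delta)\le Ce^{-ct}$.

\smallskip
\noindent\textbf{Counting particles.} The population dominates a Yule process of rate $\P(L\ge2)>0$. Combined with a union bound, this shows that
\begin{equation}\label{many}
n(s)\ge e^{cs}\quad\text{and}\quad\max_k|x_k(s)|\le2s\qquad\text{with probability at least }1-Ce^{-cs}.
\end{equation}
We next need a quantitative form of a bound of Biggins \cite{B77}. For $0\le b<\sqrt2$ and $0<\eta<1-b^2/2$,
\begin{equation}\label{level}
\P\big(\#\{k:x_k(t)\ge bt\}<e^{(1-b^2/2-\eta)t}\big)\le Ce^{-ct}.
\end{equation}
To see this, choose $b'>b$ and $T$ such that $\mu:=e^T\P(B_T\ge b'T)>e^{(1-b^2/2-\eta/2)T}$. The particles that advance by at least $b'T$ in each period of length $T$ form a Galton--Watson process with mean $\mu>1$. On survival it grows at exponential rate $\log\mu$. Hence, with probability bounded below, its $n$-th generation exceeds $e^{(1-b^2/2-\eta/2)nT}$ for all large $n$. Start such a process from each particle alive at a time $s\in[\varepsilon t,\varepsilon t+T]$ with $t-s\in T\mathbb N$. On the event \eqref{many}, at least one of them succeeds, except with probability $(1-c)^{e^{cs}}$. For small $\varepsilon$ this gives \eqref{level}.

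\smallskip
\noindent\textbf{Lower bound by $G_a$.} Fix $r<G_a$. There is $b\in[0,\sqrt2)$ with
\[
3\eta:=1-b^2/2-a(r-\sigma b)^+>0 .
\]
Indeed, take $b=a\sigma$ if $a\sigma<\sqrt2$, and $b$ close to $\sqrt2$ otherwise. Put $u=e^{(r-\sigma b)^+t}$. If $L$ is regular, then for all large $t$
\begin{equation}\label{tail}
\E[1\wedge(L/u)^2]\ge u^{-2}\vee\P(L\ge u)\ge u^{-a}e^{-\eta t}.
\end{equation}
Lemma~\ref{anti} and \eqref{level} then give $\P(|\XX(t+1)|\le e^{rt})\le Ce^{-ct}$.

If $L$ is not regular, we still have $\limsup_u\log\P(L\ge u)/\log u=-a$. So \eqref{tail}, and with it the last estimate, holds along a sequence of times.

\smallskip
\noindent\textbf{Lower bound by $\Re\psi$.} This is needed only if $\sigma<\sqrt2$ and $\Re\psi>G_a$. In that case $a>1$, and by \eqref{Lq} the martingale $M$ is bounded in $L^q$ for some $q>1$. Let $\widetilde M$ be the difference of two independent copies of $M$. It is uniformly integrable, and $\E|\widetilde M(u)|\ge\E|\widetilde M(1)|>0$ for $u\ge1$. Therefore $\inf_{u\ge1}\E[1\wedge|\widetilde M(u)|^2]>0$.

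Write $M(t)=\sum_{k\le n(s)}w_kM^{(k)}(t-s)$ with $s=\varepsilon t$. On the event \eqref{many}, $|w_k|=e^{\sigma x_k(s)-s\Re\psi}\ge e^{-5s}$. Lemma~\ref{sums}(ii) gives $\P(|M(t)|\le e^{-5\varepsilon t})\le Ce^{-ct}$ for every small $\varepsilon>0$.

These bounds prove the exponential estimate in (i), and hence the a.s.\ convergence along the integers. A diagonal argument proves (ii).

\smallskip
\noindent\textbf{Moments.} It remains to show that $(p_t)_{t\ge1}$ is bounded in every $L^q$. For the positive part this follows from $\E|\XX(t)|\le e^{(1+\sigma^2/2)t}$. For the negative part we may assume $\beta\ne0$, and we use a small-ball estimate, as is done for the REM in \cite{KK}.

Follow the line of first-born children, and call its coordinates $x_*,y_*$. Let $T$ be the time since its last branching before $t$; its law is that of $\mathrm{Exp}(1)\wedge t$. Condition on the tree and on all motion except this last stretch. Then $\XX(t)=e^{\sigma x_*(t)+i\tau y_*(t)}-w$ with $w$ fixed, and
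\[
|\XX(t)|\ge
\begin{cases}
\frac12e^{\sigma x_*(t)}\big(1\wedge\big|\sigma x_*(t)-\log|w|\big|\big),&\sigma\ne0,\\[2pt]
\pi^{-1}\operatorname{dist}\big(\tau y_*(t)-\arg w,\,2\pi\mathbb Z\big),&\sigma=0 .
\end{cases}
\]
The conditional density of $\sigma x_*(t)$ in the first case, and of $\tau y_*(t)$ modulo $2\pi$ in the second, is at most $C(1+T^{-1/2})$. Consequently,
\[
\E(\log^-|\XX(t)|)^q\le C\big(1+\E|x_*(t)|^q+\E(\log^-T)^q\big)\le Ct^{q/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Fix any sequence $t_n\ge n$. By Theorem~\ref{T3}(i), Borel--Cantelli and Fubini, a.s.\ $p_{t_n}(\beta)\to f_a(\beta)$ for Lebesgue-almost every $\beta$ and for all integers $\beta$. Since $|\XX_{\beta,1}|\le\XX_{R,1}+\XX_{-R,1}$ for $|\sigma|\le R$, the subharmonic functions $p_{t_n}$ are locally uniformly bounded above. Such a sequence is relatively compact in $L^1_{\rm loc}$ unless a subsequence tends to $-\infty$ locally uniformly \cite[Theorem~4.1.9]{Ho}. Hence $p_{t_n}\to f_a$ in $L^1_{\rm loc}$, and we conclude from $\nu_t/t=(2\pi)^{-1}\nabla^2p_t$.

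For $a=2$, we have $\nabla^2f_2=2$ on $B_3$, and $f_2$ is harmonic on $B_1\cup B_2$. Its normal derivative jumps by $1$ across $\partial B_1\cap\partial B_3$, by $\sqrt2|\tau|$ across $\partial B_1\cap\partial B_2$, and by $0$ across $\partial B_2\cap\partial B_3$.
\end{proof}

\appendix
\section{Auxiliary estimates}

Apart from the application in Remark~\ref{madaule}, this appendix uses only $L\ge1$ and $\E L=2$.

\begin{lemma}\label{sums}
Let $\xi_1,\dots,\xi_n$ be independent.
\begin{enumerate}
\item[(i)] If they are centred, with values in a separable Hilbert space, then
\[
\P\Big(\Big\|\sum_k\xi_k\Big\|>\delta\Big)\le C_\delta\sum_k\E\phi(\|\xi_k\|).
\]
\item[(ii)] If they are complex and $\tilde\xi_k$ is the difference of two independent copies of $\xi_k$, then
\[
\P\Big(\Big|\sum_k\xi_k\Big|\le u\Big)\le C\Big(\sum_k\E\big[1\wedge|\tilde\xi_k/u|^2\big]\Big)^{-1/2}.
\]
\end{enumerate}
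\end{lemma}

\begin{proof}
(i) The gradient and the Hessian of $\Phi(w)=\sqrt{1+\|w\|^2}-1$ are bounded by one. So $\Phi(w+v)\le\Phi(w)+\langle\nabla\Phi(w),v\rangle+2\phi(\|v\|)$. Iterate this and use Markov's inequality.

(ii) For real variables this is Esseen's concentration inequality \cite{E}. In general, either the real parts or the imaginary parts account for at least half of the sum on the right.
\end{proof}

\begin{lemma}\label{compare}
Fix $s>0$ and let $U=\sum_kg(x_k(s))$, where $0\le g(x)\le Ce^{C|x|}$. Then $\E\phi(uU)\le C\,\E\phi(uL)$ for all $u>0$. In particular, finiteness of $\E L^q$ with $1<q<2$, or of $\E[L\log^2L]$, passes to $U$.
\end{lemma}

\begin{proof}
The convex function $N(u)=e^{-u}-1+u$ is comparable to $\phi$. Let $v(r)=1-\E e^{-un(r)}\le ue^r$. The backward equation reads $v'=v-\E[(1-v)^L-1+Lv]$. Hence $F(r):=\E N(un(r))=ue^r-v(r)$ satisfies
\[
F'(r)\le F(r)+\E N(ue^rL),\qquad F(0)=N(u).
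\]
Since $\phi(bu)\le(1\vee b^2)\phi(u)$, it follows that $\E\phi(un(s))\le C\,\E\phi(uL)$. Jensen's inequality, applied to the average over the particles given the tree, yields
\[
\E N(uU)\le\E N\big(un(s)g(B_s)\big)\le C\,\E\phi(un(s)),
\]
with $B$ independent of $n(s)$. For the last assertion, integrate against $u^{-q-1}du$, or use \eqref{moment} with $\sigma=\sqrt2$.
\end{proof}

\begin{remark}\label{madaule}
Consider a non-lattice branching random walk $\mathsf V$ whose first generation satisfies $\E\sum e^{-\mathsf V}=1$, $\E\sum\mathsf Ve^{-\mathsf V}=0$ and $\E\sum\mathsf V^2e^{-\mathsf V}<\infty$. Suppose that $X=\sum e^{-\mathsf V}$ and $\tilde X=\sum\mathsf V_+e^{-\mathsf V}$ satisfy $\E[X\log_+^2X]+\E[\tilde X\log_+\tilde X]<\infty$. Madaule \cite[Theorem~1.1]{Mad} proves that, on survival, generation $n$ centred at $\frac32\log n$ converges in law to a decorated exponential Poisson process, shifted by the logarithm of the derivative martingale limit; see also \cite[Fact~1.1]{Mal}.

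If $\E[L\log^2L]<\infty$, Lemma~\ref{compare} verifies these hypotheses for $\mathsf V=\sqrt2V_k(n\delta)$, for every $\delta>0$. A continuous function that converges along $\delta\mathbb N$ for every $\delta>0$ converges at infinity \cite{Ki}. Applying this to the Laplace functionals of $\EE_t$ gives \eqref{ext}.
\end{remark}

\begin{lemma}\label{anti}
For all $t\ge0$ and $u>0$,
\[
\P\big(|\XX(t+1)|\le u\mid\FF_t\big)\le C\Big(\sum_kH\big(e^{\sigma x_k(t)}/u\big)\Big)^{-1/2},\qquad H(b)=\E[1\wedge(bL)^2].
\]
\end{lemma}

\begin{proof}
Condition on the first branching occurring before time $1$ and producing $l$ children. By the law of large numbers, $\XX(1)/l$ converges in law as $l\to\infty$ to an a.s.\ non-zero limit, since $\E\XX(r)\ne0$ for all $r$. Hence $\P(|\XX(1)|>cv)\ge c\,\P(L\ge v)$ for large $v$.

Let $\tilde\xi$ be the difference of two independent copies of $\XX(1)$. It is not a.s.\ zero. After decreasing $c$, we therefore have $\P(|\tilde\xi|>cv)\ge c\,\P(L\ge v)$ for all $v>0$. This gives $\E[1\wedge|b\tilde\xi|^2]\ge c^3H(b)$. Now apply Lemma~\ref{sums}(ii) to the subtrees at time $t$.
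\end{proof}

For $h(x)=e^{\sigma x}$ with $\sigma>\sqrt2$, the next bound corresponds to \cite[Proposition~2.1]{Mad}. Its proof uses the standard curved barrier; see \cite{A,R}.

\begin{lemma}\label{upper}
For non-decreasing $h:\R\to[0,\infty)$ and $t,y\ge1$,
\[
\E\big[1\wedge\langle\EE_t,h(\cdot-y)\rangle\big]\le Cye^{-\sqrt2y}(1+I(h)),
\]
with $C$ independent of $h$. If $I(h)<\infty$, then $\lim_{A\to\infty}\sup_{t\ge1}\E[1\wedge\langle\EE_t,h\1_{(-\infty,-A]}\rangle]=0$.
\end{lemma}

\begin{proof}
Let $\ell_0(u)=c_*\log(1+u)$ and $j\ge1$, and let $T$ be the first time at which $B_u=-j-\ell_0(u)$. The bound $\P(T>u)\le(j+\ell_0(u))/\sqrt u$ gives $\E\ell_0(T)\le Cj$. By the Harris inequality and optional stopping (cf.\ \cite{PP}),
\[
\P(T>s)\,\E B_s^+\le\E B_{T\wedge s}^+=\E B_{T\wedge s}^-\le j+\E\ell_0(T).
\]
So $\P(T>s)\le Cj/\sqrt s$.

Now put $\ell(s)=c_*\log\frac{t+1}{t+1-s}$, and note that $\ell\ge0$ and $\ell(s)-\ell(s-u)\le\ell_0(u)$. For $s\le t$ and $j\ge0$,
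\[
\P\big(B-\ell+y\ge0\text{ on }[0,s],\ B_s-\ell(s)+y\in[j,j+1]\big)\le Cy(1+j)(1+s)^{-3/2}.
\]
Indeed, for $s\ge1$ cut $[0,s]$ into thirds. The first third costs $Cy/\sqrt s$. The last third, reversed in time, costs $C(1+j)/\sqrt s$ by the previous estimate. Given these two, the middle increment must fall in a unit interval, which costs $C/\sqrt s$.

Let $R_k=V_k-\ell+y$. By \eqref{mto}, the mean number of particles with $R_k\ge0$ on $[0,s]$ and $R_k(s)\in[j,j+1]$ is at most
\begin{equation}\label{count}
Cy(1+j)e^{\sqrt2(j-y)}\Big(\frac{t+1}{(t+1-s)(s+1)}\Big)^{3/2}.
\end{equation}
Such a particle has a descendant reaching $R=0$ by time $(s+1)\wedge t$ with probability at most $e\,\P(\max_{u\le1}B_u\ge j-1)\le Ce^{-2j}$. Sum over $j$ and over integers $s<t$. This shows that some $R_k$ reaches zero before time $t$ with probability at most $Cye^{-\sqrt2y}$.

On the complementary event we use $x_k(t)-m(t)-y\le-R_k(t)$. By \eqref{count} with $s=t$, the mean of $\langle\EE_t,h(\cdot-y)\rangle$ on that event is at most
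\[
Cye^{-\sqrt2y}\sum_{j\ge0}(1+j)e^{\sqrt2j}h(-j)\le Cye^{-\sqrt2y}I(h).
\]
This proves the first assertion. For the second, apply the first to $x\mapsto h((x+y)\wedge(-A))$. Its $I$ tends to zero as $A\to\infty$ by dominated convergence. Then let $y\to\infty$.
\end{proof}

\end{document}
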